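# The Anderson–Pruis conjecture for Noetherian domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell(a)$ and $L(a)$ be the shortest and longest lengths of a factorization of $a$ into irreducibles. Anderson and Pruis conjectured in 1991 that $\bar\ell(x)=\lim \ell(x^n)/n$ and $\bar L(x)=\lim L(x^n)/n$ are rational in Krull domains and in Noetherian domains. The Krull case is known. We settle the Noetherian case: $\bar L(x)$ is always rational, but $\bar\ell(x)$ can be irrational, already in dimension one. For irreducible $x$, the pairs $(\bar\ell(x),\bar L(x))$ that occur are exactly those in $[0,1]\times\mathbb Q_{\ge1}$. We also show that $\bar\ell(x)$ is rational if the domain has finite normalization or finitely generated Picard group.

## 1. Introduction

Let $R$ be a Noetherian domain with integral closure $\overline R$. For $0\ne a\in R$, let $\mathcal L(a)$ be the set of all $k$ such that $a$ is a product of $k$ atoms (irreducible elements), with $\mathcal L(a)=\{0\}$ for units. This set is finite and nonempty. Put $\ell(a)=\min\mathcal L(a)$ and $L(a)=\max\mathcal L(a)$. Since $\mathcal L(a)+\mathcal L(b)\subseteq\mathcal L(ab)$, the limits
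$$\bar\ell(x)=\lim_{n\to\infty}\frac{\ell(x^n)}n,\qquad \bar L(x)=\lim_{n\to\infty}\frac{L(x^n)}n$$
exist for every nonzero nonunit $x$.

### Previous results

Anderson and Pruis [2] introduced these limits for general domains. They showed that every pair $0\le\alpha\le1\le\beta\le\infty$ occurs as $(\bar\ell(x),\bar L(x))$ for an atom $x$ of some domain. They conjectured that both limits are rational in Krull domains and in Noetherian domains.

The Krull case was proved by Geroldinger and Halter-Koch [4] and by Anderson, Anderson, Chapman and Smith [1]. The paper [4] also confirms the conjecture for various classes of Noetherian domains; see also [5, §3.8]. In the Krull case both limits are positive, but in the Noetherian case $\bar\ell$ can vanish. For example, Geroldinger and Roitman [7] showed that $\ell$ is bounded on every one-dimensional local Noetherian domain whose normalization is not finite.

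Zhong [9, Introduction] records the rationality conjecture for Noetherian domains as still open in general. I know of no later resolution of either half.

### New results

The conjecture holds for $\bar L$, with a bounded error term.

**Theorem 1.** *Let $x$ be a nonzero nonunit of an arbitrary Noetherian domain. Then $\bar L(x)$ is rational, and $L(x^n)=n\bar L(x)+O(1)$.*

The conjecture fails for $\bar\ell$.

**Theorem 2.** *Let $\kappa$ be a finite or countable field, let $\alpha\in[0,1]$ be real, and let $\beta\ge1$ be rational. There are a one-dimensional Noetherian domain $R\supseteq\kappa$ and an atom $x\in R$ with $\bar\ell(x)=\alpha$ and $\bar L(x)=\beta$.*

Every atom satisfies $\bar\ell(x)\le1\le\bar L(x)$. Hence the set of pairs realized by atoms of Noetherian domains is exactly $[0,1]\times\mathbb Q_{\ge1}$. Adjoining polynomial variables gives the same pairs in every finite positive dimension.

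The third theorem shows that a counterexample must be badly behaved in two ways at once.

**Theorem 3.** *Let $x$ be a nonzero nonunit of a Noetherian domain $R$. Assume one of the following.*

* **(a)** *$\overline R_P$ is a finite $R_P$-module for every $P\in\operatorname{Ass}(R/xR)$.*
* **(b)** *The kernel of $\operatorname{Pic}R\to\operatorname{Pic}\overline R$ is finitely generated.*

*Then:*

1. *$\bar\ell(x)$ is rational, and $\ell(x^n)=n\bar\ell(x)+O(1)$.*
2. *There are integers $d\ge1$ and $M\ge0$ such that, for every $n$, the set $\mathcal L(x^n)$ lies in one residue class modulo $d$ and contains every member of that class in $[\ell(x^n)+M,\,L(x^n)-M]$.*

Condition (a) covers all excellent domains. Condition (b) covers all semilocal Noetherian domains, with no restriction on dimension or normalization. In particular, every localization at a prime of a counterexample satisfies the conjecture.

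Case (a) overlaps with earlier work under conductor or finiteness hypotheses ([4], [5, §§3.8, 4.3], [6]), and I claim no novelty for the cases treated there. Remark 10 shows that conclusion 2 can fail if neither (a) nor (b) holds.

### The method

The starting point is an idea of Zhong [10], who proved that the elasticity of certain Mori monoids is rational. He replaces the atoms by finitely many valuation vectors and solves an extremal problem for these vectors. The solution does not lift exactly to the monoid. However, the discrepancy lies in the complete integral closure, so one fixed multiplier absorbs all its powers.

Zhong assumes a nonempty conductor and a torsion class group. We apply his idea to the divisors of the powers of $x$, where neither assumption is needed. This gives Theorem 1 quickly. For minimal lengths, the absorbed discrepancy must also have short factorizations. Proving this under (a) or (b) gives Theorem 3, and the way it can fail leads to Theorem 2.

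We use the following standard facts.

* The integral closure of a Noetherian domain is a Krull domain (Mori–Nagata).
* Every subset of $\mathbb N_0^s$ has finitely many minimal elements for the componentwise order (Dickson's lemma).
* A rational linear form on a nonempty rational polytope attains its extrema at rational points.

## 2. Maximal lengths

In Sections 2–4, $R$ is a Noetherian domain and $x\in R$ is a nonzero nonunit. Put
$$U=R[1/x]^\times,\qquad H=R\cap U .$$
Then $H$ is the monoid of divisors of powers of $x$, and $U$ is its quotient group. Every divisor in $R$ of an element of $H$ lies in $H$.

Let $v_1,\dots,v_s$ be the normalized valuations at the height-one primes of $\overline R$ containing $x$. Put $v=(v_1,\dots,v_s):U\to\mathbb Z^s$. The valuations at all other height-one primes vanish on $U$. Hence, for $w\in U$,
$$w\in\overline R\iff v(w)\ge0 .$$
Since $\overline R^\times\cap R=R^\times$, an element $a\in H$ is a unit if and only if $v(a)=0$. Writing $|\gamma|$ for the sum of the coordinates of $\gamma$, we obtain
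$$L(a)\le |v(a)|\qquad(a\in H).\tag{1}$$

**Lemma 4.** *Let $0\neq b\in R$ and $z_1,\dots,z_r\in\overline R\cap R[1/b]$. Then $b^cR[z_1,\dots,z_r]\subseteq R$ for some $c\ge0$. In particular, if $w\in U$ and $v(w)\ge0$, there is $c\geq 0$ such that $x^cw^m\in H$ for all $m\ge0$.*

*Proof.* The ring $R[z_1,\dots,z_r]$ is a finitely generated $R$-submodule of $R[1/b]$. ∎

**Proof of Theorem 1.** By Dickson's lemma there are atoms $a_1,\dots,a_r\in H$ such that every atom $a\in H$ satisfies $v(a)\ge v(a_i)$ for some $i$. Put
$$\beta=\max\Big\{\sum_i\lambda_i:\ \lambda_i\ge0,\ \sum_i\lambda_iv(a_i)\le v(x)\Big\}.$$
The vectors $v(a_i)$ are nonzero and nonnegative, so the feasible set is a rational polytope. Thus $\beta$ is rational. It is attained at a point $\lambda_i=k_i/q$ with integers $k_i\ge0$ and $q\ge1$.

Take a factorization of $x^n$ of length $k$. Replace each atom $a$ by some $a_i$ with $v(a_i)\le v(a)$, and divide the resulting multiplicities by $n$. This gives a feasible point with $\sum\lambda_i=k/n$. Hence $L(x^n)\le n\beta$.

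Conversely, $w=x^q/\prod a_i^{k_i}$ satisfies $v(w)\ge0$. With $c$ as in Lemma 4,
$$x^{qm+c}=\Big(\prod_i a_i^{k_i}\Big)^m\cdot(x^cw^m),\qquad x^cw^m\in H.\tag{2}$$
So $L(x^{qm+c})\ge m\sum k_i=mq\beta$. As $L(x^n)$ is nondecreasing in $n$, it follows that
$$n\beta-(c+q)\beta\le L(x^n)\le n\beta\qquad\text{for all }n.\qquad∎$$

## 3. Minimal lengths

For a nonzero nonunit $b\in R$, consider the property
$$b^M\overline R\cap R\subseteq bR\quad\text{for some }M\ge1.\tag{$*_b$}$$

**Lemma 5.** *If $(*_b)$ fails, then for every $M\ge1$ there is $y\in R\setminus bR$ with $y^2\in b^MR$.*

*Proof.* Suppose there is no such $y$ for some $M$. For $0\ne y\in R$, let $o(y)$ be the largest $n$ with $y\in b^nR$; it is finite by Krull's intersection theorem. Writing $y=b^{o(y)}y'$ with $y'\notin bR$, we get
$$o(y^2)=2o(y)+o(y'^2)\le2o(y)+M-1.$$
Since $(*_b)$ fails, there is $y\in(b^M\overline R\cap R)\setminus bR$. By induction, $o(y^n)\le(n-1)(M-1)$ whenever $n$ is a power of $2$. On the other hand, Lemma 4 applied to $y/b^M$ gives a constant $c$ with $o(y^n)\ge nM-c$ for all $n$. These bounds are incompatible for large $n$. ∎

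The next lemma adapts an argument of Geroldinger and Roitman [7]. In a one-dimensional local setting they split $b^{2k}$ as $b^k(1-z)\cdot b^k(1-z)^{-1}$. In our setting $1-z$ need not be a unit of $\overline R$, so we use invertible ideals instead.

**Lemma 6.** *Assume (b), and suppose that $(*_b)$ fails. Then there is $c\ge0$ such that, for every $k\ge1$, the element $b^{2k+2c}$ is a product of two elements of $R\setminus b^{2c+1}R$.*

*Proof.* By Lemma 5, choose $y_k\in R\setminus bR$ with $y_k^2\in b^{2k+1}R$. Put $z_k=y_k/b^k$. Then $z_k^2\in bR$, so $z_k\in\overline R\cap R[1/b]$. Define fractional ideals
$$J_k^{\pm}=(1\pm z_k)R+b^kR .$$
Their product is generated by $1-z_k^2$, $b^k+y_k$, $b^k-y_k$ and $b^{2k}$. These elements lie in $R$, and the first and last generate the unit ideal. So $J_k^+J_k^-=R$. Moreover,
$$b^kJ_k^\pm\subseteq R,\qquad b^kJ_k^\pm\not\subseteq bR.\tag{3}$$

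Both $J_k^+$ and its inverse lie in $\overline R$, so $J_k^+\overline R=\overline R$. By (b), the classes of the $J_k^+$ generate a finitely generated subgroup of $\operatorname{Pic}R$. It is therefore generated by the classes of $J_1^+,\dots,J_{k_0}^+$ for some $k_0$.

Let $\mathcal G$ be the group of fractional ideals generated by $J_1^+,\dots,J_{k_0}^+$. Every member of $\mathcal G$ is contained in $R[z_1,\dots,z_{k_0}]$. By Lemma 4, there is a single $c$ with $b^cJ\subseteq R$ for all $J\in\mathcal G$.

Given $k$, write $J_k^+=uJ$ with $J\in\mathcal G$ and $u$ in the quotient field. Then $J_k^-=u^{-1}J^{-1}$. Put $a_\pm=b^{k+c}u^{\pm1}$. We have $a_+a_-=b^{2k+2c}$ and
$$a_\pm R=(b^kJ_k^\pm)(b^cJ^{\mp1})\subseteq R.$$
If $a_\pm\in b^{2c+1}R$, then
$$b^kJ_k^\pm=b^{-c}a_\pm J^{\pm1}\subseteq b^{c+1}J^{\pm1}\subseteq bR,$$
contradicting (3). ∎

Call $w\in U$ **negligible** if there is $c\ge0$ such that $x^cw^m\in H$ for all $m\ge0$ and $\sup_m\ell(x^cw^m)<\infty$. Products of negligible elements are negligible, since $\ell$ is subadditive. By Lemma 4 and (1), every $w\in U$ with $v(w)=0$ is negligible.

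Let $C$ be the intersection of $\mathbb R_{\ge0}^s$ with the real span of $v(U)$. This is a pointed rational polyhedral cone containing $v(H)$. It is generated by its finitely many extreme rays, and each of these contains a nonzero point of $v(U)$. Faces of $C$ are obtained by setting coordinates equal to zero. So an extreme ray $\rho$ with support $I\subseteq\{1,\dots,s\}$ satisfies
$$\rho=\{\gamma\in C:\gamma_i=0\text{ for all }i\notin I\}.\tag{4}$$

**Proposition 7.** *Assume (a) or (b). For every extreme ray $\rho$ of $C$, there is $w\in U$ with $0\neq v(w)\in\rho$ such that at least one of the following holds.*

* **(i)** *$w$ is negligible.*
* **(ii)** *For some $N$, no atom $a\in H$ satisfies $v(a)\ge Nv(w)$.*

*Proof.* Let $I$ be the support of $\rho$.

*Case 1: no nonunit of $H$ has its value on $\rho$.* Choose any $w\in U$ with $0\ne v(w)\in\rho$, and take $c$ from Lemma 4. By (4), the function $\sigma=\sum_{i\notin I}v_i$ is at least $1$ on every nonunit of $H$. Therefore
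$$L(x^cw^m)\le\sigma(x^cw^m)=c\,\sigma(x),$$
and (i) holds.

In the remaining cases, choose a nonunit $b\in H$ with $v(b)\in\rho$, and take $w=b$.

*Case 2: $(*_b)$ holds, with exponent $M$.* Suppose $a\in H$ and $v(a)\ge(M+1)v(b)$. Then $a\in b^M\overline R\cap R\subseteq bR$, and $v(a/b)\ne0$. So $a$ is not an atom, and (ii) holds.

*Case 3: $(*_b)$ fails.* We first show that this is impossible under (a). Since $b$ divides some $x^n$, the module $R/bR$ embeds in $R/x^nR$, which is filtered by copies of $R/xR$. Hence $\operatorname{Ass}(R/bR)\subseteq\operatorname{Ass}(R/xR)$. Under (a), the Artin–Rees lemma gives one $M$ such that $b^M\overline R_P\cap R_P\subseteq bR_P$ for all the finitely many $P\in\operatorname{Ass}(R/bR)$. An element of $R$ lying in $bR_P$ for all these $P$ lies in $bR$. So $(*_b)$ would hold.

Thus (b) holds, and we take $c$ from Lemma 6. Let $a$ be any nonunit dividing a power of $b$. By (4), $v(a)$ is a positive multiple of $v(b)$, so some power of $a$ lies in $b\overline R$. By lying over, $a\in\sqrt{bR}$.

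Choose $e$ with $(\sqrt{bR})^e\subseteq b^{2c+1}R$. Every factorization of either of the two factors in Lemma 6 then has length less than $e$. Hence $\ell(b^{2k+2c})<2e$ for all $k\ge1$. By subadditivity, $\ell(b^m)$ is bounded in $m$, and (i) holds. ∎

**Proof of Theorem 3(1).** Choose $w_1,\dots,w_h$ as in Proposition 7, one for each extreme ray. Let $T$ be the set of $j$ for which $w_j$ is negligible.

For an atom $a\in H$, write $v(a)$ as a nonnegative real combination of the $v(w_j)$ and take integer parts of the coefficients. This gives
$$v(a)=\delta+\sum_j n_jv(w_j),\qquad n_j\in\mathbb N_0,$$
where $\delta\ge0$ lies in a fixed finite set. For $j\notin T$, property (ii) bounds $n_j$ independently of $a$. So the values of the atoms of $H$ lie in finitely many translates of $\sum_{j\in T}\mathbb N_0v(w_j)$.

Apply Dickson's lemma to the coefficient vectors in each translate. We obtain atoms $a_1,\dots,a_r\in H$ such that every atom $a\in H$ satisfies
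$$v(a)\in v(a_i)+\sum_{j\in T}\mathbb N_0v(w_j)\quad\text{for some }i.\tag{5}$$
Put
$$\alpha=\min\Big\{\sum_i\lambda_i:\ \lambda_i,\nu_j\ge0,\ \sum_i\lambda_iv(a_i)+\sum_{j\in T}\nu_jv(w_j)=v(x)\Big\}.$$
By (5), a factorization of $x^n$ of length $k$ gives a feasible point with $\sum\lambda_i=k/n$. Thus the feasible set is a nonempty rational polytope, $\alpha$ is rational, and $\ell(x^n)\ge n\alpha$.

Take an optimal point $\lambda_i=k_i/q$, $\nu_j=n_j/q$, with integers $k_i,n_j\ge0$ and $q\ge1$. Then
$$w:=x^q\Big/\prod_i a_i^{k_i}=u\prod_{j\in T}w_j^{n_j}\qquad\text{with }u\in U,\ v(u)=0.$$
So $w$ is negligible. Identity (2), with $c$ taken from the definition of negligibility, gives $\ell(x^{qm+c})\le mq\alpha+O(1)$. Multiplying by $x^e$ for $0\le e<q$ yields $\ell(x^n)\le n\alpha+O(1)$. ∎

## 4. Sets of lengths of powers

**Proof of Theorem 3(2).** We use only the bounded error terms for $\ell(x^n)$ and $L(x^n)$. Write $\mathcal L_n=\mathcal L(x^n)$.

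Since $\mathcal L_n+\mathcal L_m\subseteq\mathcal L_{n+m}$, the set $\bigcup_n(\mathcal L_n-\mathcal L_n)$ is a subgroup of $\mathbb Z$. If it is zero, every $\mathcal L_n$ is a singleton and there is nothing to prove. Otherwise it equals $d\mathbb Z$ with $d\ge1$. Then each $\mathcal L_n$ lies in one class modulo $d$, and $\{y,y+d\}\subseteq\mathcal L_{n_1}$ for some $y$ and $n_1$.

The numbers $\ell(x^{n-j})+L(x^j)$, for $0\le j\le n$, belong to $\mathcal L_n$. They start at $\ell(x^n)$ and end at $L(x^n)$. By the bounded error terms, successive ones differ by at most an integer $K\geq 1$ independent of $n$ and $j$. So consecutive elements of $\mathcal L_n$ differ by at most $K$.

Now $\mathcal L_{Kn_1}\supseteq\{Ky+id:0\le i\le K\}$. Adding this progression to $\mathcal L_n$ fills all the gaps. Hence $\mathcal L_{n+Kn_1}$ contains every member of its residue class between $\ell(x^n)+Ky$ and $L(x^n)+Ky$. These endpoints differ from $\ell(x^{n+Kn_1})$ and $L(x^{n+Kn_1})$ by amounts bounded independently of $n$. Enlarging $M$ handles the finitely many exponents below $Kn_1$. ∎

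## 5. A realization theorem

Let $\kappa$ be a finite or countable field, and put $D=\kappa[[t]]$. Let $A\neq0$ be a commutative $D$-algebra that is free of finite rank as a $D$-module, and put $Q=A[1/t]$. For a subgroup $G\le Q^\times/A^\times$, let $G^+$ be the monoid of classes in $G$ whose representatives lie in $A$.

**Proposition 8.** *Suppose $G$ is countable and contains the class of $t$. Then there is a one-dimensional Noetherian domain $R$ with $\kappa[t]\subseteq R\subseteq A$ and the following property. If $H$ is the monoid of divisors in $R$ of powers of $t$, then the natural map $H/R^\times\to Q^\times/A^\times$ is an isomorphism onto $G^+$.*

The proof combines two classical devices. One builds a domain inside a complete ring by adjoining transcendental elements, as in Heitmann [8]. The other lowers dimension by inverting linear prime polynomials, as in Claborn [3].

*Proof.* **Step 1: generic elements.** We claim the following. If $F\subseteq Q$ is a countable subfield, $f\in Q^\times$ and $g\in Q$, then there is $z\in D^\times$ such that $y=fz+g$ satisfies $P(y)\in Q^\times$ for every nonzero $P\in F[Y]$.

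Indeed, $Q$ is a finite-dimensional $\kappa((t))$-algebra, so it has finitely many maximal ideals. In each residue field, the image of $fz+g$ depends injectively on $z$, and only countably many elements are algebraic over the image of $F$. As $D^\times$ is uncountable, we can choose $z$ so that $y$ is transcendental over $F$ in every residue field. This proves the claim.

For such a $y$, the ring $Q$ contains the rational function field $F(y)$.

**Step 2: a principal ideal domain with prescribed units.** Start with $\kappa(t)\subseteq Q$. By Step 1, choose successively representatives $y_1,y_2,\ldots$ of all the classes in $G$ so that they are algebraically independent over $\kappa(t)$ and generate a subfield of $Q$. Put
$$B_0=\kappa[t^{\pm1},y_1^{\pm1},y_2^{\pm1},\dots].$$
Call a ring $B$ with $B_0\subseteq B\subseteq Q$ *admissible* if:

* $B$ is a countable unique factorization domain;
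* every nonzero element of $B$ is a unit of $Q$;
* the image of $B^\times$ in $Q^\times/A^\times$ is $G$.

The units of $B_0$ are the nonzero scalar multiples of monomials, so $B_0$ is admissible.

Let $B$ be admissible, and let $f,g$ be nonassociated prime elements of $B$. By Step 1, choose $z\in D^\times$ so that $y=(z-g)/f$ generates a rational function field inside $Q$ over the quotient field of $B$. Then $z=fy+g$ is a prime element of the polynomial ring $B[y]$. So $B'=B[y,1/z]$ is a unique factorization domain with unit group $B^\times\times z^{\mathbb Z}$. Since $z\in A^\times$, the ring $B'$ is admissible. Prime elements of $B$ remain prime in $B'$, and $fB'+gB'=B'$.

Consider any increasing sequence of admissible rings in which prime elements remain prime. Its union is admissible, because these elements remain prime in the union and every nonzero element is a unit times a product of them.

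Treat the countably many pairs of nonassociated primes of $B_0$ one after another, and call the union $B_1$. Obtain $B_2$ from $B_1$ in the same way, and so on. From now on, let $B=\bigcup_nB_n$.

Then $B$ is admissible, and any two nonassociated prime elements of $B$ are comaximal. So a nonzero prime ideal of $B$ contains exactly one prime element up to associates, and is generated by it. Therefore $B$ is a principal ideal domain.

**Step 3: the domain.** Put $R=B\cap A$. Since $t\in B^\times$ and $Q=A[1/t]$, we have $R[1/t]=B$. Consequently
$$H=R\cap B^\times=A\cap B^\times,\qquad R^\times=A^\times\cap B^\times.$$
Thus $B^\times/R^\times\cong G$, and this isomorphism carries $H/R^\times$ onto $G^+$. The element $t$ is not a unit of $A$, so $R$ is not a field.

**Step 4: $R$ is Noetherian of dimension one.** It suffices to show that $R/fR$ has finite length for every nonzero $f\in R$. As $f\in Q^\times$, we have $fB\cap fA=fR$. So there is an embedding of $R$-modules
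$$R/fR\hookrightarrow B/fB\oplus A/fA .$$

Some power of $t$ lies in $fA$. Hence $A/fA$ is finite-dimensional over $\kappa$ and has finite length over $R$.

For the other summand, use that $Q$ is finite-dimensional over $\kappa((t))$ to write $f^{-1}=\sum_{i=0}^Nc_if^i$ with $c_i\in\kappa((t))$. Choose $c_i'\in\kappa[t^{\pm1}]$ with $c_i-c_i'\in tD$, and put $g=\sum c_i'f^i\in B$. Then
$$1-fg=\sum_i(c_i-c_i')f^{i+1}\in tA.$$
So $(1-fg)/t$ lies in $A\cap B=R$, and it is congruent to $t^{-1}$ modulo $fB$. Since $B=R[1/t]$, the map $R\to B/fB$ is surjective. As $B$ is a principal ideal domain, $B/fB$ has finite length over itself, and hence over $R$. ∎

## 6. Proof of Theorem 2

Write $\beta=p/q$ with integers $p\ge q\ge2$, not necessarily coprime. If $\alpha<1$, take $q$ so large that $(p-1)/q=\beta-1/q>\alpha$.

**The algebra.** We apply Proposition 8 to
$$A=\big(D[\varepsilon]/(\varepsilon^2)\big)^p,$$
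with $D$ acting diagonally.

Each unit of $\kappa((t))[\varepsilon]/(\varepsilon^2)$ has a unique expression $t^nu(1+\mu\varepsilon)$ with $n\in\mathbb Z$, $u\in D^\times$ and $\mu\in\kappa((t))$. It lies in $D[\varepsilon]/(\varepsilon^2)$ exactly when $n\ge0$ and $t^n\mu\in D$. It is a unit of that ring exactly when $n=0$ and $\mu\in D$.

Put $E=\kappa((t))/D$. In additive notation, we therefore have
$$Q^\times/A^\times\cong\mathbb Z^p\times E^p .$$
A class $(\gamma,\mu)$ is represented in $A$ if and only if $\gamma\ge0$ and $t^{\gamma_i}\mu_i=0$ for all $i$. The class of $t$ is $\xi=(\mathbf 1,0)$, where $\mathbf 1=(1,\dots,1)$.

Let $\Lambda=\mathbb Z\mathbf 1+q\mathbb Z^p$, the lattice of vectors whose coordinates are all congruent modulo $q$. The monoid $\Gamma=\Lambda\cap\mathbb N_0^p$ is generated by $\mathbf 1,qe_1,\dots,qe_p$, where the $e_i$ are the standard basis vectors. Since $p,q\ge2$, these generators are its atoms.

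We shall take $G=\Lambda\times W$ for a countable subgroup $W\le E^p$, and $x=t$. By Proposition 8, it suffices to show that $\xi$ is an atom of $G^+$ with $\bar\ell(\xi)=\alpha$ and $\bar L(\xi)=\beta$.

**The case $\alpha=1$.** Take $W=0$, so that $G^+=\Gamma$. Every atom $\gamma$ satisfies $q\le|\gamma|\le p$. So every factorization of $n\mathbf 1$ has length between $n$ and $np/q$. Since $\mathbf 1$ is an atom and $q\mathbf 1=\sum_iqe_i$, we get $\bar\ell(\xi)=1$ and $\bar L(\xi)=\beta$.

**The case $\alpha<1$.** Put
$$\theta=1-\frac{\alpha q}{p-1}\in(0,1].$$
Set $h_0=0$, and for $m\ge1$ define
$$r_m=\lceil m!/\theta\rceil,\qquad h_m=q\,(r_m,m!,\dots,m!)\in\Gamma .$$
Every coordinate $h_{m,i}$ is strictly increasing in $m$. Define
$$\mu^{(m)}=\big(t^{-h_{m,1}}+D,\dots,t^{-h_{m,p}}+D\big)\in E^p\qquad(m\ge1).$$
These vectors are linearly independent over $\kappa$. Let $W$ be their $\kappa$-span, which is countable.

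For $0\ne\mu\in W$, define its *level* $\operatorname{lev}\mu$ to be the largest $m$ such that $\mu^{(m)}$ occurs in $\mu$. Put $\operatorname{lev}0=0$. The $i$-th coordinate of an element of level $m$ has annihilator exactly $t^{h_{m,i}}D$. Hence
$$G^+=\{(\gamma,\mu)\in\Lambda\times W:\ \gamma\ge h_{\operatorname{lev}\mu}\}.$$

**Lemma 9.** *The atoms of $G^+$ are $\xi$, the elements $(qe_i,0)$, and the elements $(h_m,\mu)$ with $\operatorname{lev}\mu=m\ge1$.*

*Proof.* The listed elements generate $G^+$, since $(\gamma,\mu)=(h_m,\mu)+(\gamma-h_m,0)$ for $m=\operatorname{lev}\mu$.

The only element of $G^+$ with $\gamma=0$ is zero. So $\xi$ and the $(qe_i,0)$ are atoms, because their first components are atoms of $\Gamma$.

Finally, suppose $(h_m,\mu)=(\gamma',\mu')+(\gamma'',\mu'')$ in $G^+$, with $\operatorname{lev}\mu=m$. One of $\mu',\mu''$, say $\mu'$, has level at least $m$. Then $\gamma'\ge h_m$, so $\gamma''=0$ and the second summand is zero. ∎

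Every atom $(\gamma,\mu)$ has $|\gamma|\ge q$, and $q\xi=\sum_i(qe_i,0)$. As before, this gives $\bar L(\xi)=p/q=\beta$.

To bound minimal lengths from below, consider the linear form
$$\varphi(\gamma)=\frac1q\sum_{i=2}^p(\gamma_i-\theta\gamma_1).$$
Its values on the first components of the atoms are
$$\varphi(\mathbf 1)=\alpha,\qquad\varphi(qe_1)<0,\qquad\varphi(qe_i)=1\ \ (i\ge2),\qquad\varphi(h_m)=(p-1)(m!-\theta r_m)\le0 .$$
All these values are at most $1$. Therefore $\ell(n\xi)\ge\varphi(n\mathbf 1)=n\alpha$.

For the upper bound, note that $r_m\ge m!$. So we have a factorization into atoms
$$2qr_m\,\xi=(h_m,\mu^{(m)})+(h_m,-\mu^{(m)})+2(r_m-m!)\sum_{i=2}^p(qe_i,0).\tag{6}$$
Since $m!/r_m\to\theta$,
$$\bar\ell(\xi)\le\lim_{m\to\infty}\frac{2+2(p-1)(r_m-m!)}{2qr_m}=\frac{(p-1)(1-\theta)}q=\alpha .$$
Thus $\bar\ell(\xi)=\alpha$, and Theorem 2 is proved. ∎

For instance, $p=q=2$ and $\theta=3-2\sqrt2$ give an atom $x$ of a one-dimensional Noetherian domain with $\bar\ell(x)=\sqrt2-1$ and $\bar L(x)=1$.

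**Remark 10.** The other conclusions of Theorem 3 also fail for general Noetherian domains, even when $\bar\ell(x)$ is rational.

Take $\alpha=0$, so that $\theta=1$ and $h_m=q\,m!\,\mathbf 1$. Let $m\ge2$ and $n=2q\,m!$, and consider a factorization of $n\xi$.

* No atom of level greater than $m$ occurs, because $q(m+1)!>n$.
* If an atom of level $m$ occurs, then at least two occur, because the $W$-components sum to zero. These two exhaust $n\mathbf 1$, so the length is $2$.
* Otherwise every atom that occurs has $\gamma_1\le q(m-1)!$, so the length is at least $2m$.

Both $2$ (by (6)) and $n$ belong to $\mathcal L(x^n)$. So $\mathcal L(x^n)$ has a gap of size at least $2m-2$, and conclusion 2 of Theorem 3 fails. By Theorem 1 and the argument of Section 4, the error $\ell(x^n)-n\bar\ell(x)$ is then unbounded as well.
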